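\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\PSPACE}{\mathit{PSPACE}}
\newcommand{\NP}{\mathit{NP}}
\newcommand{\NEE}{\mathit{N2EXPTIME}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\At}{\mathit{At}}
\newcommand{\DL}{\mathit{DL}}
\newcommand{\ite}[3]{(#1\,?\,#2:#3)}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Suc}{\mathsf{Succ}}
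\newcommand{\Last}{\mathsf{Last}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Guard}{\mathsf{Guard}}

\title{PSPACE Bounds for Modal Logics without Tractable Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schr\"oder and Pattinson showed that a rank-1 modal logic is in $\PSPACE$
if it has a strictly one-step complete, contraction closed and tractable
set of rules. We extend this theorem in two directions. Such rules may be
replaced by an arbitrary finite set of non-iterative axioms, provided that
one-step models can be chosen to have polynomial width as decision
diagrams; and rank-1 modalities may be subjected to introspection axioms,
which are iterative. As a consequence, every normal logic of finitely many
unary modalities axiomatised without nesting is in $\PSPACE$, and so is
every extension of graded modal logic or of Lewis's logic $\mathbf V$ by
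finitely many non-iterative axioms. Tractable rule sets provably fail to
exist for some of these logics, among them graded modal logic itself. Some
hypothesis is indispensable: a single rank-1 axiom can make monotone modal
logic $\NEE$-complete. This is the exact worst case for finitely
axiomatised non-iterative logics.
\end{abstract}

\section{Introduction}

Many modal logics are given by \emph{non-iterative} axioms, in which modal
operators are not nested. \citet{Lewis74} proved that finitely many such
axioms always yield a decidable logic. The familiar examples are in
$\PSPACE$, and \citet{SP09} found a common reason for this in the rank-1
case, where all variables in axioms lie under a modality: a logic is in
$\PSPACE$ whenever it has a strictly one-step complete rule set which is
closed under contraction and has short, easily recognised codes. To apply
their theorem, one first has to turn the axioms into such a rule set. This
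work must be redone whenever an axiom is added.

Later criteria share this feature. The semantic method of \citet{SP08}
covers non-iterative logics, and asks for one-step models that are
polynomially small, either as a whole or point by point, and can be checked
efficiently. Its descendants for global assumptions and fixpoints
\citep{KPS22,HS24} assume an efficient algorithm for one-step
satisfiability. Closest to our aim, \citet{LP11} start from an arbitrary
finite set of non-iterative axioms, and obtain a $\PSPACE$ bound if
contraction is admissible in the calculus that they generate. Meanwhile,
the rules proposed for graded modal logic and related arithmetic logics
have turned out to be incomplete \citep{KPS22,COOL23}, and \citet{HS24}
record that no suitable replacement is known.

Here, we give a criterion that applies to the axioms as they stand. Our
main result (Theorem~\ref{thm:main}) concerns logics combined from finitely
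many components. Each component either satisfies the hypotheses of
\citet{SP09}, or is given by finitely many non-iterative axioms, possibly
on top of graded modal logic, and is \emph{narrow}. Each rank-1 component
may in addition be made introspective, in the way that $K45$ arises
from~$K$. All such logics are in $\PSPACE$. The theorem of \citet{SP09} is
the case of one component of the first kind without introspection.

Narrowness means that one-step models, viewed as Boolean functions, can be
chosen to have ordered decision diagrams \citep{Bryant86} of polynomial
width. It involves no bound on the number of successors, no proof calculus,
and no algorithmic assumption. The point is that a decision diagram can be
guessed one layer at a time, while a subset construction in the manner of
\citet{Buchi60} checks the axioms under all valuations at once. For several
standard logics, \emph{all} one-step models have bounded width, so that the
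$\PSPACE$ bound survives the addition of any finite set of non-iterative
axioms.

Two further results locate the criterion. First, graded modal logic and
majority logic have no tractable rule sets at all, and there is a narrow
logic with neither tractable rules nor polynomial-size one-step models
(Proposition~\ref{prop:separation}). Second, the hypotheses cannot simply
be dropped: the monotone logic~$M$, which is in $\NP$ \citep{Vardi89}, has
an extension by one rank-1 axiom that is complete for nondeterministic
doubly exponential time (Theorem~\ref{thm:hard}).

Section~\ref{sec:prelim} fixes syntax and semantics, and
Section~\ref{sec:shallow} reduces satisfiability to one-step problems.
Sections~\ref{sec:rules} and~\ref{sec:width} treat tractable rules and
width. The algorithm, the main theorem and its applications follow in
Section~\ref{sec:pspace}, and the lower bound in Section~\ref{sec:hard}.

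\section{Logics and One-Step Frames}\label{sec:prelim}

A \emph{signature} is a set of operators with finite arities, coded as
strings. Formulas are built from propositional variables by Boolean
connectives and operators. An \emph{atom} is a variable or a \emph{modal
atom} $L(\bar\chi)=L(\chi_1,\dots,\chi_r)$. A formula is
\emph{non-iterative} if its modal depth is at most~$1$, and \emph{rank-1}
if moreover no variable occurs outside the scope of an operator. A
\emph{one-step rule} has a propositional premise, and its conclusion is a
disjunction of literals $\pm L(\bar a)$ with variables $\bar a$. We write
$2=\{0,1\}$, and $\ite{e}{a}{b}$ for $(e\land a)\lor(\neg e\land b)$.
Operations on tuples are taken entrywise.

\begin{definition}
A \emph{component} is a signature together with a set of non-iterative
axioms and one-step rules. It is \emph{rank-1} if its axioms are. A
\emph{combination} consists of finitely many components with disjoint
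signatures $\Lambda_i$, where some of the rank-1 components may be declared
\emph{introspective}. Its theorems are generated by propositional
reasoning, replacement of equivalents, and all substitution instances of
the axioms and rules. For each introspective component~$i$, we add the
axioms
\begin{equation}\tag{I}
 \mu\to\bigl(L(a_1,\dots,a_r)\leftrightarrow
 L(a_1\land\mu,\dots,a_r\land\mu)\bigr),
\end{equation}
where $\mu=\pm L'(\bar b)$ and $L,L'\in\Lambda_i$. A formula is
\emph{consistent} if its negation is not a theorem. The logic of a single
component is understood to be without~(I).
\end{definition}

We use neighbourhood semantics, which is also the canonical coalgebraic
semantics of non-iterative logics \citep{FS20}.

\begin{definition}
A \emph{(one-step) frame} $(X,x_0,t)$ consists of a finite set $X$, a
\emph{centre} $x_0\in X$, and a function $t_L:\Pow(X)^r\to2$ for each
$r$-ary operator~$L$. A valuation in $\Pow(X)$ gives each non-iterative
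formula a truth value: top-level variables are evaluated at $x_0$, and
$L(\bar\pi)$ is evaluated by applying $t_L$ to the extensions
of~$\bar\pi$. The frame is a frame \emph{of} a component if under every
valuation all axioms are true, and so are the conclusions of all rules
whose premise holds throughout~$X$. Its \emph{image} under $f:X\to Y$ is
$(Y,f(x_0),t')$, where $t'_L(\bar B)=t_L(f^{-1}[\bar B])$.
\end{definition}

Since valuations can be pulled back along~$f$, the frames of a component
are closed under images. For rank-1 components, the centre is immaterial.

\begin{definition}
A \emph{model} of a combination consists of a finite set $W$ of states, a
valuation, and a frame $(W,s,t^{s,i})$ of component~$i$ for each $s\in W$
and each~$i$. For introspective~$i$, we require that $t^{s,i}_L(\bar B)$
depend only on the intersections of $\bar B$ with
$\{s'\mid t^{s',i}=t^{s,i}\}$. A formula $L(\bar\chi)$ with $L\in\Lambda_i$
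holds at~$s$ if $t^{s,i}_L$ maps the extensions of $\bar\chi$ to~$1$. A
formula is \emph{satisfiable} if it holds at some state of some model.
\end{definition}

Theorems hold at all states. For (I), note that an instance of $\mu$ that
holds at $s$ holds at every $s'$ with $t^{s',i}=t^{s,i}$.

\begin{remark}\label{rem:flat}
In the logic of a rank-1 component, a rank-1 formula is satisfiable iff it
is true in some frame of the component under some valuation. Indeed, a
frame $(X,x_0,t)$ becomes a model when every point is given the
functions~$t$.
\end{remark}

\begin{example}\label{ex:logics}
\begin{enumerate}
\item The frames of the classical logic $E$ are given by arbitrary families
$\Nb=\{B\mid t_\Box(B)=1\}$, and those of the monotone logic $M$ by upward
closed families.

\item The frames of $K$ are given by sets $R\subseteq X$, with
$t_\Diamond(B)=1$ iff $B\cap R\ne\emptyset$. Here (I) amounts to the axioms
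$4$ and~$5$.

\item \emph{Graded modal logic} (GML) has operators $\Diamond_k$, `in more
than $k$ successors', with $k\ge0$ in binary. Reading $\Diamond_{-1}\chi$
as $\top$, we take the axioms
\begin{equation}\tag{Gr}
\begin{gathered}
 \neg\Diamond_0\bot,\qquad \Diamond_{k+1}a\to\Diamond_ka,\\
 \Diamond_ka\leftrightarrow\textstyle\bigvee_{i+j=k+1}
 \bigl(\Diamond_{i-1}(a\land b)\land\Diamond_{j-1}(a\land\neg b)\bigr).
\end{gathered}
\end{equation}
They make the number of $k$ with $t_{\Diamond_k}(B)=1$ additive in~$B$. So
frames are given by weights $X\to\mathbb N\cup\{\infty\}$, with
$t_{\Diamond_k}(B)=1$ iff $B$ has weight above~$k$. For any given formula,
$\infty$ can be replaced by a large number, and we recover the usual
multigraph semantics. \emph{Majority logic} adds an operator `in at least
half of the successors'.

\item \emph{Coalition logic} over a finite set $N\neq\emptyset$ of agents
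has operators $[C]$ for $C\subseteq N$. The axioms are $\neg[C]\bot$,
$[C]\top$, monotonicity, $\neg[\emptyset]\neg a\to[N]a$, and
$[C]a\land[D]b\to[C\cup D](a\land b)$ for disjoint $C,D$. By
\citet{Pauly02} (see \citealp{GJT13} for the role of finiteness), the
frames are exactly those given by finite strategic games with outcomes
in~$X$, where $t_{[C]}(B)=1$ iff some joint move of $C$ forces an outcome
in~$B$.

\item The logic $\mathbf V$ of comparative possibility \citep{Lewis73} has
a binary operator $\preceq$. Its axioms are transitivity, totality,
$(a\lor b)\preceq a$, and
$(a\preceq(a\lor b))\lor(b\preceq(a\lor b))$.

\item The logic $\DL$ of \emph{disjoint lattices}, which will serve as a
test case, has the axioms $\neg(\Box_1a\land\Box_2a)$ and
$\Box_ia\land\Box_ib\to\Box_i(a\land b)\land\Box_i(a\lor b)$ for $i=1,2$.
Its frames are pairs of disjoint, possibly empty sublattices of $\Pow(X)$.
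\end{enumerate}
\end{example}

\begin{definition}
A \emph{one-step problem} $(\psi,U,u_0)$ consists of a conjunction $\psi$
of literals $\pm L(\bar a)$, a set $U\subseteq2^V$ of assignments to the
variables $V$ of $\psi$, and $u_0\in U$. A \emph{solution} in a component
is a frame $(X,x_0,t)$ of the component with a labelling $\ell:X\to U$,
such that $\ell(x_0)=u_0$ and $\psi$ is true under the valuation
$a\mapsto\{x\mid\ell(x)(a)=1\}$. The component is \emph{one-step $\PSPACE$}
if solvability is decided by a deterministic machine with input
$(\psi,u_0)$ and oracle~$U$ in space polynomial in $|\psi|$, including the
query tape.
\end{definition}

Taking the image under $\ell$ shows that a solvable problem has a solution
with $X=U$ and $\ell$ the identity. For rank-1 components we therefore
omit~$u_0$.

\section{Shallow Models and Introspection}\label{sec:shallow}

We now reduce satisfiability to one-step problems. Without introspection,
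the argument combines the completeness proof of \citet{Lewis74} with the
shallow model and modularity techniques of \citet{SP07,SP08}. The treatment
of (I) generalises the familiar one for multi-agent logics of belief and
probability \citep{HM92,FH94}.

Fix a consistent combination and a formula $\phi$.

\begin{definition}
Let $\At_j$ be the set of atoms of depth at most $j$ that are subformulas
of~$\phi$. A \emph{$j$-type} is a map $H:\At_j\to2$, identified with a
conjunction of literals. For $j\ge1$, let $H^-$ be the restriction of $H$
to $\At_{j-1}$. Obtain $\psi^i_H$ from the $\Lambda_i$-literals of $H$ by
replacing each argument $\chi$ with a variable $b_\chi$. A $(j-1)$-type $G$
evaluates these arguments and so gives an assignment $\hat G$ to
the~$b_\chi$. We call $G$ \emph{$i$-admissible} for $H$ if it is
satisfiable and, in case $i$ is introspective, agrees with $H$ on the
$\Lambda_i$-atoms in $\At_{j-1}$. Let $U^i_H$ be the set of all $\hat G$
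with $G$ $i$-admissible for~$H$.
\end{definition}

\begin{theorem}\label{thm:shallow}
Every $0$-type is satisfiable. For a $j$-type $H$ with $j\ge1$, the
following are equivalent.
\begin{enumerate}
\item $H$ is satisfiable.
\item $H$ is consistent.
\item $H^-$ is satisfiable, and for each $i$ the problem
$(\psi^i_H,U^i_H,\widehat{H^-})$ has a solution in component~$i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a construction. Let $\Gamma$ be a maximal consistent set, let
$j\ge0$, and let $W$ be the set of consistent $(j-1)$-types, where
$\At_{-1}=\emptyset$. For $B\subseteq W$ put $\phi_B=\bigvee B$. Modulo
provable equivalence, $B\mapsto\phi_B$ is a Boolean homomorphism. Take the
unique type in $\Gamma$ as centre, and put
\[
 t_L(B_1,\dots,B_r)=1\iff L(\phi_{B_1},\dots,\phi_{B_r})\in\Gamma.
\]
A non-iterative formula is then true under a valuation $\tau$ iff its
instance under $a\mapsto\phi_{\tau(a)}$ lies in $\Gamma$. If a
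propositional formula holds throughout $W$, its instance is a theorem.
Hence we obtain a frame of each component. For $j=0$ these frames have one
point, so every $0$-type holds in a one-state model. We proceed by
induction on~$j$.

(1)$\Rightarrow$(2) is soundness.

(2)$\Rightarrow$(3): Apply the construction to some $\Gamma\ni H$. By
induction, all types in $W$ are satisfiable, including the centre $H^-$.
Each argument $\chi$ is provably equivalent to $\phi_B$, where $B$ is the
set of types in $W$ that make $\chi$ true. So the labelling
$G\mapsto\hat G$ makes $\psi^i_H$ true. This suffices unless $i$ is
introspective. In that case, let $C\subseteq W$ be the set of
$i$-admissible types; it contains $H^-$. Applying (I) once for each
$\Lambda_i$-literal of $H^-$ gives $t_L(\bar B)=t_L(\bar B\cap C)$ for
$L\in\Lambda_i$. The image under any retraction $W\to C$ is thus a
solution.

(3)$\Rightarrow$(1): Take solutions $(X_i,x_i,t^i)$ with labellings
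$\ell_i$ and disjoint carriers. For $x\in X_i\setminus\{x_i\}$, choose an
$i$-admissible type $G_x$ with $\hat G_x=\ell_i(x)$, and a model with a
state $s_x$ satisfying $G_x$. The new model consists of the disjoint union
of these models, a root~$s$, and a further state $s'_x$ for each
$x\in X_i\setminus\{x_i\}$ with $i$ introspective. Old states receive the
images of their frames under the inclusions, and hence satisfy the same
formulas as before.

Define $f_i$ on $X_i$ by $f_i(x_i)=s$, and for $x\ne x_i$ by $f_i(x)=s'_x$
if $i$ is introspective and $f_i(x)=s_x$ otherwise. The root takes its
variables from $H$, and its $i$-th frame is the image of $(X_i,x_i,t^i)$
under~$f_i$. A state $s'_x$ with $x\in X_i$ takes its variables from $s_x$.
For component $k$, it receives
\begin{itemize}
\item the functions of $s$, if $k=i$;
\item the functions of $s_x$, if $k\neq i$ is introspective;
\item otherwise, the image of the frame of $s_x$ under the map that sends
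$s_x$ to $s'_x$ and fixes all other states.
\end{itemize}
The first two clauses yield frames because introspective components are
rank-1. The introspection requirement is inherited from the old models,
except for the $\Lambda_i$-functions of the root. These depend only on
$f_i[X_i]$, and all states in that set share them. So we have a model.

We show by induction on the depth of $\theta\in\At_j$ that $\theta$ has
value $H(\theta)$ at $s$ and, if $\theta\in\At_{j-1}$, value $G_x(\theta)$
at each $s'_x$. This is clear for variables. Let $\theta=L(\bar\chi)$ with
$L\in\Lambda_k$. By induction, the preimage under $f_k$ of the extension of
an argument $\chi$ is $\{x\mid\ell_k(x)(b_\chi)=1\}$. This proves the claim
at~$s$. If $x\in X_k$, then $\theta$ has the same value at $s'_x$ as at
$s$, and $H(\theta)=G_x(\theta)$ by admissibility. If $x\notin X_k$, then
$s_x$ and $s'_x$ agree on $\bar\chi$ by induction, and hence on~$\theta$.
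\end{proof}

\begin{corollary}\label{cor:reduction}
In every combination, a formula is satisfiable iff it is consistent. If all
components are one-step $\PSPACE$, then satisfiability is in $\PSPACE$.
\end{corollary}

\begin{proof}
We may assume that the combination is consistent. A formula $\phi$ of depth
$d$ is equivalent to the disjunction of the $d$-types that make it true,
which gives the first claim. To decide satisfiability, run through these
types and test condition~(3). An oracle query is answered by running
through the types of the next lower level and testing them recursively. The
recursion has at most $d+1$ levels, each of which uses space polynomial
in~$|\phi|$.
\end{proof}

\section{The Reach of Tractable Rules}\label{sec:rules}

We recall the hypotheses of \citet{SP09}. Unary operators are interpreted
by predicate liftings for a non-trivial set functor $T$, so that every
element of $TX$ determines functions $t_L:\Pow(X)\to2$. A clause is
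\emph{contracted} if its literals are distinct, and $\Rules_C$ denotes the
extension of a rule set $\Rules$ by the congruence rules. Variables in the
premise of a rule are assumed to occur in its conclusion.

\begin{definition}\label{def:tractable}
A component is \emph{tractable} if it consists of a set $\Rules$ of rules
that are one-step sound for such an interpretation and have the following
properties.
\begin{enumerate}
\item \emph{Strict one-step completeness.} If a clause holds for all
elements of $TX$ under a valuation in $\Pow(X)$, then it is propositionally
entailed by the conclusion of a single instance, by variables, of a rule in
$\Rules_C$ whose premise holds throughout~$X$.
\item \emph{Closure under contraction.} For each instance by variables,
there is one with a contracted conclusion that entails the original
conclusion, and with a premise entailed by the original premise.
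\item \emph{$\PSPACE$-tractability.} Up to equivalence of premises, the
rules matching a contracted clause $\rho$ have codes of size polynomial in
$|\rho|$. Being a code of a rule, matching a clause, and membership of a
clause in the conjunctive normal form of the premise are decidable
in~$\NP$.
\end{enumerate}
\end{definition}

Call a family of non-empty sets $U$ \emph{separated} for $\psi$ if
$(\psi,U)$ is unsolvable for each member $U$, while $(\psi,U\cup U')$ is
solvable for any two distinct members. This is an analogue of the fooling
sets of communication complexity.

\begin{lemma}\label{lem:tractable}
A tractable component is one-step $\PSPACE$. Moreover, there is a
polynomial $p$ such that every separated family for $\psi$ has at most
$2^{p(|\psi|)}$ members.
\end{lemma}

\begin{proof}
We may assume that $\psi$ has no complementary literals. A
\emph{refutation} of $(\psi,U)$ consists of a contracted clause $\rho$ made
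of negated literals of $\psi$, and a short code of a rule in $\Rules_C$
matching $\rho$ whose instantiated premise holds for all $u\in U$. A
problem with a refutation is unsolvable. Conversely, each element of $TU$
gives a frame of the component by one-step soundness. So if $(\psi,U)$ is
unsolvable, the clause $\neg\psi$ holds on all of $TU$, and
Definition~\ref{def:tractable} provides a refutation.

Candidate refutations have polynomial size. Each can be checked in
polynomial space by running through all $u\in U$ and all clauses of the
premise. Finally, a common refutation of $(\psi,U)$ and $(\psi,U')$ also
refutes $(\psi,U\cup U')$. Distinct members of a separated family thus have
distinct refutations.
\end{proof}

\begin{proposition}\label{prop:separation}
None of GML, majority logic and $\DL$ is the logic of a tractable
component. Moreover, $\DL$ has solvable problems $(\psi_n,U_n)$ with $2n$
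literals all of whose solutions have at least
$\binom n{\lfloor n/2\rfloor}$ points.
\end{proposition}

\begin{proof}
Let $\sigma$ be a propositional substitution describing a retraction
$2^V\to U$. By Remark~\ref{rem:flat} and Corollary~\ref{cor:reduction},
$(\psi,U)$ is solvable in a rank-1 component iff $\psi\sigma$ is
consistent. Solvability therefore depends only on the set of theorems, and
it suffices to exhibit large separated families.

For GML and majority logic, take
\[
 \psi=\neg\Diamond_2c\land\bigwedge_{i=1}^n(\Diamond_0a_i\land\Diamond_0b_i).
\]
Identify $v\in2^n$ with the assignment $c=1$, $a_i=v_i$, $b_i=1-v_i$. For
$U\subseteq2^n$, a solution has total weight at most $2$ and realises both
values in each coordinate. So $(\psi,U)$ is solvable iff $U$ contains two
complementary vectors. The sets that contain exactly one vector from each
complementary pair form a separated family of size $2^{2^{n-1}}$.

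For $\DL$, take $\psi_n=\bigwedge_{i=1}^n(\Box_1a_i\land\Box_2b_i)$ with
$n\ge2$, and write assignments as pairs $(c,d)\in2^n\times2^n$. The problem
$(\psi_n,U)$ is solvable iff the sublattices of $\Pow(U)$ generated by the
$a_i$ and by the $b_i$ are disjoint. This means that there are no
$\land,\lor$-terms $f,g$ with $f(c)=g(d)$ for all $(c,d)\in U$. Let $A$ be
the set of vectors with $\lfloor n/2\rfloor$ ones. Terms send the constant
vectors $\mathbf 0,\mathbf 1$ to $0,1$, and can take arbitrary values on
the antichain~$A$. Regard $U\subseteq(A\cup\{\mathbf0,\mathbf1\})^2$ as the
edge set of a bipartite graph. Then $(\psi_n,U)$ is solvable iff a vertex
$\mathbf 1$ is connected to a vertex~$\mathbf0$. Consequently, the sets
\[
 \{(c,c)\mid c\in A\}\cup\{(\mathbf1,c)\mid c\in S\}\cup
 \{(c,\mathbf0)\mid c\in A\setminus S\}\qquad(S\subseteq A)
\]
form a separated family of size $2^{|A|}$. If $U_n$ is a simple path from
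$\mathbf1$ to $\mathbf0$ through both copies of $A$, then every solution
uses all $2|A|+1$ edges as labels.
\end{proof}

Thus $\DL$ also lacks the one-step polysize model property of \citet{SP08}.

\section{Width}\label{sec:width}

\begin{definition}
A component is \emph{finitary} if its signature consists of finitely many
\emph{free} operators and finitely many families $(\Diamond_k)_{k\ge0}$ of
graded operators, and it is given by (Gr) for each family together with a
finite set $\Ax$ of non-iterative axioms. These axioms may mention all the
operators, and either kind of operator may be absent.
\end{definition}

\begin{definition}
Let $(X,x_0,t)$ be a frame and $Y\subseteq X$. The \emph{residuals} of an
$r$-ary operator $L$ at $Y$ are the functions
\[
 \Pow(X\setminus Y)^r\to2,\qquad \bar B\mapsto t_L(\bar C\cup\bar B),
\]
for $\bar C\in\Pow(Y)^r$. The frame has \emph{width at most $w$} if $X$ can
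be linearly ordered so that every free operator has at most $w$ residuals
at every initial segment. A finitary component is \emph{narrow} if there is
a polynomial $w$ such that every solvable problem $(\psi,U,u_0)$ has a
solution of width at most $w(|\psi|)$.
\end{definition}

We give two ways of establishing narrowness. The first is to bound the
width of all frames, a property that persists when axioms are added. Such a
bound can be imposed by a single rank-1 axiom per operator, the
\emph{pigeonhole axiom}
\begin{equation}\tag{$\mathrm P_w$}
 \bigvee_{0\le i<j\le w}\Bigl(L\ite{e}{\bar a_i}{\bar b_{ij}}
 \leftrightarrow L\ite{e}{\bar a_j}{\bar b_{ij}}\Bigr).
\end{equation}
It expresses bounded communication complexity under every partition, a
property of Boolean functions studied by \citet{Szegedy93}.

\begin{lemma}\label{lem:pigeon}
A frame validates $(\mathrm P_w)$ for $L$ iff $L$ has at most $w$ residuals
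at every subset.
\end{lemma}

\begin{proof}
A falsifying valuation amounts to a set $Y$, the value of $e$, together
with $w+1$ residuals at $Y$ and, for any two of them, an argument on which
they differ.
\end{proof}

\begin{example}\label{ex:hereditary}
\begin{enumerate}
\item If $\Diamond(a\lor b)\leftrightarrow\Diamond a\lor\Diamond b$ is
valid, then the residual given by $C$ is determined by $t_\Diamond(C)$. So
normal and regular modalities satisfy $(\mathrm P_2)$.

\item In a frame of $\mathbf V$, the relation $\preceq$ is a total preorder
on $\Pow(X)$ in which $\emptyset$ is greatest, and each non-empty set is
equivalent to its least singleton subsets. Points whose singletons are
equivalent to $\emptyset$ have no influence on $t_\preceq$. Group the other
points into levels of equivalent singletons. Then $B\preceq C$ holds iff
the least level meeting $B\cup C$ meets $B$, or there is no such level.
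Order the points by level. After an initial segment, either the answer is
known to be true, or it is known to be false, or neither set has been met,
or only $C$ has been met and its first level is unfinished. So all frames
have width at most~$4$.
\end{enumerate}
\end{example}

The second way exploits the absence of a size bound. If a solution with
labelling $\ell$ is the image under $f$ of another frame of the component,
then that frame is a solution with labelling $\ell\circ f$. It therefore
suffices that every frame be an image of a frame of bounded width.

\begin{proposition}\label{prop:covers}
The logics $E$, $M$, $\DL$ and coalition logic are narrow.
\end{proposition}

\begin{proof}
Given a frame on $X$, we construct a frame on a set $X'$ and a map
$f:X'\to X$. In each case we add to $X'$ a centre, mapped to $x_0$, on
which the operators do not depend.

\emph{$E$ and $M$:} Take a copy of $X$ for each $A\in\Nb$, list the copies
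consecutively, and let $f$ be the projection. Declare $B\subseteq X'$ a
neighbourhood if for some $A\in\Nb$, the part of $B$ in the copy for $A$
equals $A$ (for~$E$) or contains $A$ (for~$M$). The image is $\Nb$. A
residual is determined by whether an earlier copy has succeeded and, if
not, whether the current copy has failed. So the width is at most~$3$.

\emph{$\DL$:} By Birkhoff's representation, each of the two sublattices is
the set of solutions $B$ of a system of constraints of the forms $x\in B$,
$x\notin B$, and $x\in B\Rightarrow y\in B$. The union of the two systems
has no solution. It therefore contains a chain
\[
 y_1\in B,\quad y_1\in B\Rightarrow y_2\in B,\quad\dots,\quad y_k\notin B,
\]
since otherwise the points reachable from those forced into $B$ would form
a solution. Let $X'$ consist of fresh consecutive copies of
$y_1,\dots,y_k$, followed by fresh consecutive copies of the one or two
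points of each constraint. Copy the chain and the individual constraints to
these points, keeping each constraint in its own system. The two new
systems define sublattices, which are disjoint because of the chain. If $f$
sends copies to originals, then $f^{-1}[B]$ solves a new system iff $B$
solves the old one. A residual is determined by whether a constraint has
been violated and, if not, by the last membership bit. So the width is at
most~$3$.

\emph{Coalition logic:} Take a finite game inducing the frame. Let $X'$
consist of the pairs $(\pi,\sigma)$ of an ordering $\pi$ of the agents and
a profile $\sigma$ of moves, and let $f(\pi,\sigma)$ be the outcome
of~$\sigma$. Write $[C]_\pi B$ if $C$ can force $(\pi,\sigma)\in B$ when
the agents move in the order $\pi$ and see all earlier moves. Let $[C]B$
mean that $[C]_\pi B$ holds for all $\pi$ if $C\ne N$, and for some $\pi$
if $C=N$.

The axioms hold for each fixed $\pi$. They are preserved by this
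definition: $[N]$ remains the dual of $[\emptyset]$, and the only coalition
disjoint from $N$ is $\emptyset$. A joint move forcing $A$ in the original
game forces $f^{-1}[A]$ for every~$\pi$. For $C\neq N$, the converse
follows by taking an ordering in which $C$ moves first, and for $C=N$ it is
immediate. So the image is the given frame. Order $X'$ first by $\pi$ and
then lexicographically in the order of play. Each operator is computed by a
read-once $\land,\lor$-formula of depth $|N|+1$ with its leaves in this
order. A residual is determined by one bit per level, so the width is at
most $2^{|N|+1}$.
\end{proof}

\section{A PSPACE Algorithm for Narrow Logics}\label{sec:pspace}

Fix a narrow component. Let $\alpha$ be the conjunction of its axioms
$\Ax$, with variables $V_\alpha$ and modal atoms $\eta_1,\dots,\eta_m$.
Consider a problem $(\psi,U,u_0)$ with variables $V$ and modal atoms
$\theta_1,\dots,\theta_n$. Put $w=w(|\psi|)$, and let $K$ be the least
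number exceeding all indices of graded operators in $\alpha$ and~$\psi$.

\begin{definition}
Put $Q_L=\{0,\dots,w-1\}$ for free $L$, and $Q_L=\{0,\dots,k+1\}$ for
$L=\Diamond_k$. A \emph{letter} $\delta$ consists of a table
$\delta_L:Q_L\times2^r\to Q_L$ for each free $r$-ary $L$, and a weight
$g\in\{0,\dots,K\}$ for each graded family. For an operator $\Diamond_k$ of
that family, we put $\delta_{\Diamond_k}(q,b)=\min(q+gb,k+1)$. Given an
atom $\theta=L(\bar\pi)$ and an assignment $v$ to its variables, we write
$\delta_\theta(q,v)$ for $\delta_L(q,v(\bar\pi))$. An \emph{output} $o$
consists of maps $o_L:Q_L\to2$ for the free $L$. We always put
$o_{\Diamond_k}(q)=1$ iff $q=k+1$.
\end{definition}

A word $\delta^1\cdots\delta^N$ with one marked position and an output
\emph{present} a frame on $\{1,\dots,N\}$. The centre is the marked
position, and $t_L(B_1,\dots,B_r)=o_L(q_N)$, where $q_0=0$ and
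\[
 q_x=\delta^x_L\bigl(q_{x-1},[x\in B_1],\dots,[x\in B_r]\bigr).
\]
Presented frames validate (Gr), since their graded operators are given by
weights.

\begin{lemma}\label{lem:present}
Every frame of the component of width at most $w$ agrees with a presented
frame on the centre, the free operators, and all $\Diamond_k$ with $k<K$.
\end{lemma}

\begin{proof}
Number the residuals of a free operator at each initial segment, starting
from~$0$. A residual and the membership bits of the next point determine
the next residual. This gives the tables, with unused entries filled
arbitrarily. There is only one residual at $\emptyset$, and the residuals
at $X$ are truth values, which give the output. For the graded operators,
cap all weights at~$K$.
\end{proof}

The following nondeterministic procedure guesses a presentation without
storing it.

\begin{algorithm}[Solve $(\psi,U,u_0)$]\label{alg:main}\
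\begin{enumerate}
\item Put $q_1=\dots=q_n=0$, and let $Z$ consist of the tuples
$(e,0,\dots,0)$ with $e\in2^{V_\alpha}$ and $m$ zeros.
\item Perform any number of the following rounds, marking exactly one of
them.
\begin{enumerate}
\item Guess a letter $\delta$ and $u\in2^V$. Check that $u\in U$, and in
the marked round that $u=u_0$.
\item Replace each $q_i$ by $\delta_{\theta_i}(q_i,u)$.
\item Replace $Z$ by the set of all
$\bigl(e,\delta_{\eta_1}(z_1,v),\dots,\delta_{\eta_m}(z_m,v)\bigr)$ with
$(e,z_1,\dots,z_m)\in Z$ and $v\in2^{V_\alpha}$, where $v=e$ is required in
the marked round.
\end{enumerate}
\item Guess an output. Check that $\psi$ is true when each $\theta_i$ is
given the output of~$q_i$.
\item For each $(e,z_1,\dots,z_m)\in Z$, check that $\alpha$ is true when
top-level variables are evaluated by $e$ and each $\eta_i$ is given the
output of~$z_i$.
\end{enumerate}
A run accepts if all its checks succeed.
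\end{algorithm}

\begin{proposition}\label{prop:narrow}
Every narrow component is one-step $\PSPACE$.
\end{proposition}

\begin{proof}
A run determines a presented frame, whose points are the rounds, and a
labelling in $U$ that gives the centre the label~$u_0$. Step~3 checks that
$\psi$ is true under this labelling.

A valuation of $V_\alpha$ in this frame is a sequence $v_1,\dots,v_N$ of
assignments. By induction on $x$, the set $Z$ after $x$ rounds consists of
exactly those $(e,\bar z)$ for which some sequence $v_1,\dots,v_x$ leads
the atoms $\eta_1,\dots,\eta_m$ to the states $\bar z$ and has value $e$ at
the marked position, if that position has occurred. Hence Step~4 checks
precisely that $\alpha$ is true under all valuations. So accepting runs
yield solutions. Conversely, a solvable problem has a solution of width at
most $w$, and Lemma~\ref{lem:present} turns it into an accepting run.

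A letter and an output take $O(w\log(2w)+\log(K+2))$ bits, and $u$ and the
$q_i$ take polynomially many. Since $\alpha$ is fixed, $Z$ can be stored as
a bit vector of length $O(w^m)$. Configurations, including the query tape,
thus have polynomial size, and their successor relation is decidable in
polynomial space with oracle~$U$. The reachability algorithm of
\citet{Savitch70} gives the required deterministic machine.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Consider a combination in which every component is tractable or narrow, and
any of the rank-1 components may be introspective. Then satisfiability
coincides with consistency and is in $\PSPACE$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:reduction}, using Lemma~\ref{lem:tractable} and
Proposition~\ref{prop:narrow}.
\end{proof}

For a single tractable component, consistency also coincides with
satisfiability in $T$-coalgebras \citep{SP09}, so we recover the
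$\PSPACE$ theorem of that paper. By Propositions~\ref{prop:separation}
and~\ref{prop:covers}, the extension is proper already for one finitely
axiomatised rank-1 component without introspection. The bound is attained
by~$K$ \citep{Ladner77}.

\begin{corollary}\label{cor:extensions}
The following logics are in $\PSPACE$.
\begin{enumerate}
\item The logic of any finitary component that proves a pigeonhole axiom
for each free operator.
\item Every extension, by finitely many non-iterative axioms, of a fusion
of finitely many copies of $K$ and of GML and at most one copy
of~$\mathbf V$. The axioms may mix the operators of different copies.
\item Every normal logic of finitely many unary operators that is
axiomatised by an arbitrary set of non-iterative formulas.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Add the pigeonhole axioms to $\Ax$, which does not change the logic,
and use Lemma~\ref{lem:pigeon}.

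(2) By Example~\ref{ex:hereditary}, all frames have width at most $4$: use
the order required by $\preceq$, since the normal operators have at most
two residuals at any set.

(3) Enumerate the axioms. We show that some finite initial part, together
with the $K$-axioms, has the same frames as the whole set. By
Corollary~\ref{cor:reduction} it then has the same theorems, and (2)
applies. Suppose otherwise. Then there are numbers $n_1<n_2<\dots$ and
normal frames $F_j$ that validate the first $n_j$ axioms but not the first
$n_{j+1}$. Colour each point by the successor sets to which it belongs and
by whether it is the centre. By Dickson's lemma, there are $j<k$ such that
the same colours occur in $F_j$ and $F_k$, each at least as often in $F_k$
as in~$F_j$. A colour-preserving surjection exhibits $F_j$ as an image
of~$F_k$. So $F_j$ validates the first $n_k\ge n_{j+1}$ axioms, a
contradiction.
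\end{proof}

\begin{remark}
Finiteness is needed in~(2). Adding to GML the axioms
$\Diamond_k\top\to\Diamond_{k+1}\top$ for $k\in S$ excludes exactly the
total weights $k+1$ with $k\in S$. The resulting logic is undecidable if
$S$ is.
\end{remark}

\begin{example}
Making all components introspective gives the known $\PSPACE$ bound for
multi-agent $KD45$ \citep{HM92}. Theorem~\ref{thm:main} gives the same
bound when the beliefs of each agent are described by any tractable logic,
or by any finite rank-1 extension of GML or of $\mathbf V$, with different
agents allowed to use different logics.
\end{example}

\section{A Hard Rank-1 Axiom}\label{sec:hard}

We now show that narrowness cannot be omitted from
Theorem~\ref{thm:main}, and that Corollary~\ref{cor:extensions} has no
analogue over~$M$. All axioms and input formulas in the two lemmas below
are rank-1. By Remark~\ref{rem:flat}, we can work with single frames and
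ignore centres.

A \emph{domino system} is a finite set $D$ with two relations
$\mathit{Hor},\mathit{Ver}\subseteq D^2$. It \emph{tiles} the torus
$\mathbb Z_N^2$ \emph{with initial condition} $d_0\cdots d_{n-1}$ if the
torus can be coloured by $D$ so that horizontal and vertical neighbours are
related by $\mathit{Hor}$ and $\mathit{Ver}$, and $(i,0)$ has colour $d_i$
for $i<n$. By \citet[Theorem~6.1.2]{BGG97}, a nondeterministic one-tape
machine in a suitable normal form gives rise to a domino system and a
length-preserving linear-time translation of inputs into initial
conditions, such that acceptance is equivalent to the existence of a tiling
whenever $N$ exceeds the time and space bounds by at least~$2$. Applying
this to a padded $\NEE$-complete language, we fix a domino system for which
the tiling problem with $N=2^{2^n}$ is $\NEE$-hard.

\begin{lemma}\label{lem:polyadic}
There is a finite set of rank-1 axioms over a finite signature for which
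satisfiability of rank-1 formulas is $\NEE$-hard.
\end{lemma}

\begin{proof}
We use a unary operator $\Last$, binary operators $\Next$, $\Num$ and $C_d$
for $d\in D$, and a ternary operator $\Suc$. One axiom says that exactly
one of the $C_d(a,b)$ holds. The others are
\begin{align*}
 \Next(p,q)\land\Num(p,a)\land\Num(p,b)&\to\Num(q,\ite qab),\\
 \Next(p,q)\land\Num(p,c)\land\Suc(p,a,b)&\to\Suc(q,\ite qca,\ite qcb),\\
 \Next(p,q)\land\Suc(p,a,b)&\to\Suc(q,\ite qa\top,\ite qb\bot),\\
 \Last(p)\land\Suc(p,a,b)&\to
  \textstyle\bigvee_{(d,d')\in\mathit{Hor}}(C_d(a,c)\land C_{d'}(b,c)),\\
 \Last(p)\land\Suc(p,a,b)&\to
  \textstyle\bigvee_{(d,d')\in\mathit{Ver}}(C_d(c,a)\land C_{d'}(c,b)).
\end{align*}
Take variables $p_1,\dots,p_n$, and put $p_0=\top$ and $N_j=2^{2^j}$.
Define numerals $\nu_j(i)$ for $i<N_j$ by $\nu_0(0)=\bot$,
$\nu_0(1)=\top$, and
\[
 \nu_{j+1}(hN_j+l)=\ite{p_{j+1}}{\nu_j(h)}{\nu_j(l)}\qquad(h,l<N_j).
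\]
The truth table of $\nu_j(i)$ is the binary expansion of~$i$. In
particular, $\nu_j(0)$ is equivalent to $\bot$ and $\nu_j(N_j-1)$ to
$\top$. For $i<n$, the numeral $\nu_n(i)$ has a disjunctive normal form of
polynomial size, with one disjunct for each non-zero bit of~$i$. Using
these forms, let $\phi$ be the conjunction of
\begin{gather*}
 \Num(p_0,\bot),\quad\Num(p_0,\top),\quad\Suc(p_0,\bot,\top),\quad
 \Last(p_n),\quad\Suc(p_n,\top,\bot),\\
 \Next(p_i,p_{i+1})\quad\text{and}\quad C_{d_i}(\nu_n(i),\bot)\qquad(i<n).
\end{gather*}

Suppose that $\phi$ is true in a frame of the axioms. By induction on
$j\le n$, the first three axioms give
\begin{equation}\tag{$*$}
 \Num(p_j,\nu_j(i))\quad(i<N_j),\qquad
 \Suc(p_j,\nu_j(i),\nu_j(i+1))\quad(i<N_j-1).
\end{equation}
Here the second axiom increments the lower half of a numeral, and the third
handles the carry. The conjunct $\Suc(p_n,\top,\bot)$ closes the cycle at
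level~$n$. Colouring $(i,i')$ by the unique $d$ with
$C_d(\nu_n(i),\nu_n(i'))$ thus gives the required tiling.

Conversely, suppose that a tiling is given. Take the carrier $2^n$, with
$p_j$ denoting the set of points whose $j$-th coordinate is~$1$. The sets
denoted by $p_0,\dots,p_n$ are distinct, and each subset is denoted by
exactly one $\nu_n(i)$. Interpret the $C_d$ by the tiling. Make the other
operators true exactly in the cases listed in $\phi$ and in~$(*)$. Then
$\phi$ is true. The first three axioms hold because $\Next(p,q)$ restricts
$(p,q)$ to the pairs $(p_j,p_{j+1})$ with $j<n$, and the remaining axioms
hold because we have a tiling.
\end{proof}

The next step stores all operators in one monotone neighbourhood system.
The storage locations must be identified by variables, and the difficulty
is that axioms range over all values of these variables. We arrange that
only one choice of values passes a certain test.

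\begin{lemma}\label{lem:monotone}
For each finite set $\Ax$ of rank-1 axioms over a finite signature
$\Lambda$, there are a rank-1 axiom $\alpha$ in one unary operator $\Box$
and a polynomial-time translation $\phi\mapsto\phi'$ of rank-1 formulas
such that $\phi$ is satisfiable in the logic of $\Ax$ iff $\phi'$ is
satisfiable in $M+\alpha$.
\end{lemma}

\begin{proof}
By padding with $\bot$, assume that all operators have the same arity
$r\ge1$. Let $\Delta$ be a new symbol.

\emph{A rigid subset of the cube.} Regard $I=2^d$, with $d\geq5$, as the
hypercube graph, and call its vertices \emph{cells}. Let $F$ consist of the
cells $v_k=1^k0^{d-k}$ for $0\le k\le d$, and the cell $110^{d-3}1$. Choose
a set $S$ of further distinct cells $s_L$, for $L\in\Lambda\cup\{\Delta\}$,
and $x_1,y_1,\dots,x_r,y_r$, none of which has a neighbour in $F\cup S$.
For large $d$ this is possible, and $|F\cup S|<2^{d-1}$.

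An automorphism $\pi$ of $I$ with $\pi[F]\subseteq F\cup S$ is the
identity. Indeed, $\pi[F]$ is connected and hence equals~$F$. The graph $F$
is a tree with a single branching vertex $v_2$ and legs of the distinct
lengths $1$, $2$ and $d-2$. So $\pi$ fixes every~$v_k$. Since it fixes
$v_0$, it is a permutation of coordinates, and the other $v_k$ force this
permutation to be trivial.

\emph{The translation.} Take fresh variables $m_1,\dots,m_d$. For a cell
$c$, let $[c]$ be the corresponding conjunction of literals in these
variables, and put $[F]=\bigvee_{c\in F}[c]$. Define
\begin{align*}
 \code_L(\bar a)&=[F]\lor[s_L]\lor\textstyle\bigvee_{i=1}^r
   \bigl(([x_i]\land a_i)\lor([y_i]\land\neg a_i)\bigr),\\
 \Dom(a)&=\Box\code_\Delta(a,\dots,a)\land
   \Box\code_\Delta(\neg a,\dots,\neg a),\\
 \Guard&=\Dom(\top)\land\textstyle\bigwedge_j(\Box m_j\land\Box\neg m_j)\\
 &\qquad\land\textstyle\bigwedge_{j<k}
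   \bigl(\neg\Box(m_j\land m_k)\land\neg\Box(m_j\land\neg m_k)\bigr).
\end{align*}
For a rank-1 formula $\beta$ over $\Lambda$, obtain $\beta^*$ by replacing
each $L(\bar\chi)$ with $\Box\code_L(\bar\chi)$, and let $\Dom_\beta$ be
the conjunction of $\Dom(a)$ over the variables $a$ of~$\beta$. Let
$\alpha$ be the conjunction of
\[
 \Guard\land\Dom(a)\land\Dom(b)\to\Dom(a\land b),\qquad
 \Guard\land\Dom_\beta\to\beta^*\quad(\beta\in\Ax),
\]
and put $\phi'=\Guard\land\Dom_\phi\land\phi^*$.

\emph{From $\phi'$ to $\phi$.} Let $\phi'$ be true in a frame of
$M+\alpha$ on $X$, and keep the values of the $m_j$ fixed. The sets
satisfying $\Dom$ include $X$ and the values of the variables of~$\phi$.
They are closed under complement by the form of $\Dom$, and under
intersection by~$\alpha$. So they form a Boolean algebra isomorphic to
$\Pow(Y)$ for some finite $Y\neq\emptyset$. Interpreting $L$ on this
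algebra by $\Box\code_L$ gives a frame of $\Ax$ in which $\phi$ is true.

\emph{From $\phi$ to $\phi'$.} Let $\phi$ be true in a frame of $\Ax$ with
carrier $Y$ and functions~$t$. Let $t_\Delta$ be true exactly on the
constant tuples. Put $X=Y\times I$. The \emph{standard value} of $m_j$ is
$\{(y,c)\mid c_j=1\}$; call these sets and their complements
\emph{halves}. A \emph{record} is the value of
$\code_L(C_1\times I,\dots,C_r\times I)$ at the standard values, where
$L\in\Lambda\cup\{\Delta\}$ and $t_L(\bar C)=1$. Let $\Nb$ consist of all
supersets of halves and of records.

First consider the standard values. For $B\subseteq X$, write
$B^c=\{y\mid(y,c)\in B\}$. The value of $\code_L(\bar B)$ lies in
$Y\times(F\cup S)$, so it contains no half. Because of the cell $s_L$, it
can contain only records for the same~$L$. Hence $\Box\code_L(\bar B)$
holds iff
\[
 B_i^{y_i}\subseteq C_i\subseteq B_i^{x_i}\quad(i=1,\dots,r)
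 \qquad\text{for some $\bar C$ with }t_L(\bar C)=1.
\]
The first conjunct of $\Dom(B)$ therefore says that
$B^{y_i}\subseteq B^{x_k}$ for all $i,k$, and the second gives the reverse
inclusions. So $\Dom(B)$ holds iff all the $B^{x_i}$ and $B^{y_i}$ are
equal to one set $h(B)$. These $B$ form a Boolean algebra, $h$ is a
homomorphism from it to $\Pow(Y)$, and on it $\Box\code_L(\bar B)$ has the
value $t_L(h(B_1),\dots,h(B_r))$. Thus $\alpha$ is true whenever the $m_j$
have their standard values. At these values $\Guard$ also holds: for $j<k$,
the sets $m_j\land\pm m_k$ contain no half, and they contain no record as
they miss $Y\times\{v_0\}$. Replacing each value $C$ of a variable of
$\phi$ by $C\times I$ now makes $\phi'$ true.

It remains to show that $\Guard$ fails at all other values of the $m_j$, so
that $\alpha$ is valid. Suppose that $\Guard$ holds. Every record contains
$Y\times F$, and hence meets every record and, since $v_0,v_d\in F$, every
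half. So a set that lies in $\Nb$ together with its complement is a half.
Thus each $m_j$ denotes a half, and by the negative conjuncts of $\Guard$
no two of these are equal or complementary. Consequently, there is an
automorphism $\pi$ of $I$ such that each $[c]$ denotes
$Y\times\{\pi(c)\}$. By $\Dom(\top)$, a subset of $Y\times\pi[F\cup S]$
lies in~$\Nb$. It is too small to contain a half, so it contains a record.
Hence $\pi^{-1}[F]\subseteq F\cup S$, and $\pi$ is the identity.
\end{proof}

\begin{theorem}\label{thm:hard}
Satisfiability is in $\NEE$ for every logic given by finitely many
non-iterative axioms over a finite signature. There is a rank-1 axiom
$\alpha$ such that satisfiability in $M+\alpha$ is $\NEE$-complete, already
for formulas of modal depth~$1$. In particular, $M+\alpha$ is not in
$\PSPACE$.
\end{theorem}

\begin{proof}
For the upper bound, assume that the logic is consistent. For each $j$ up
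to the depth of the input $\phi$, guess a set of $j$-types, including at
the top level a type that makes $\phi$ true. For each guessed type with
$j\ge1$, verify condition~(3) of Theorem~\ref{thm:shallow}, with the
guessed $(j-1)$-types in place of the satisfiable ones. This is correct
because enlarging $U$ preserves solvability. Each solution can be guessed
on a carrier of at most $2^{|\phi|}$ points, and the fixed axioms can be
checked under all valuations in doubly exponential time.

Hardness follows from Lemmas~\ref{lem:polyadic} and~\ref{lem:monotone}. The
last claim holds since
$\PSPACE\subsetneq\mathit{EXPSPACE}\subseteq\NEE$.
\end{proof}

\begin{remark}
The lower bound also holds over $E$, by conjoining monotonicity
to~$\alpha$. It holds over coalition logic with at least two agents, by
reading $\Box$ as $[\{1\}]$. For the latter, note that the family $\Nb$ in
the proof of Lemma~\ref{lem:monotone} is non-empty and does not contain
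$\emptyset$. It is therefore the family of sets that agent~$1$ can force in
the game where agent~$1$ picks a member of $\Nb$ and agent~$2$ picks a
choice function on~$\Nb$.
\end{remark}

\section{Conclusion}

We have extended the $\PSPACE$ theorem of \citet{SP09} to narrow logics,
whose axioms need no preprocessing, and to introspective combinations. In
particular, we have shown that
\begin{itemize}
\item all non-iterative extensions of polymodal $K$, and all finite
non-iterative extensions of graded modal logic and of $\mathbf V$, are in
$\PSPACE$;
\item graded modal logic and majority logic have no tractable rule sets;
\item the worst-case complexity of finitely axiomatised non-iterative
logics is exactly $\NEE$, attained by one rank-1 axiom over $E$, $M$ or
coalition logic.
\end{itemize}

Both alternatives in Theorem~\ref{thm:main} remain in use, since tractable
rule sets also cover logics, such as probabilistic modal logic, that are
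not presented by finitary components. We do not know whether every finitely
axiomatisable logic with tractable rules is narrow. We also leave open the
complexity of finite extensions of probabilistic and majority logic, whose
threshold operators do not satisfy any pigeonhole axiom.

\end{document}
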